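\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wg}{Wg}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title[Weingarten calculus in complex dimension]
{Weingarten calculus in complex dimension and Borel summability
of the genus expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
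The Taylor coefficients of the free energy of a unitary multi-matrix
integral are rational functions of the dimension. Their poles spread over
the integers and prevent the genus expansion from converging. We show that
the expansion nevertheless has a sum. For every polynomial potential in
finitely many Haar unitaries, we prove
(i) an exponential bound on these coefficients, at every order and in every
complex dimension away from the integers, and
(ii) Borel summability of the genus expansion along the imaginary axis, at
small complex coupling, together with an exact reconstruction of the
integral at every finite $N$.
In general no other direction of summation is available. The proof rests on
the fact that the orthogonality relations of Weingarten calculus are
coercive when the dimension is imaginary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X=\{u_1,u_1^*,\dots,u_r,u_r^*\}$ be an alphabet. For a nonempty word
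$w$ and matrices $U_1,\dots,U_r$, write $p_w=\Tr w(U_1,\dots,U_r)$. Fix a
\emph{potential}
\[
V=\sum_{1\le |w|\le \ell}v_w\,p_w,\qquad v_w\in\C,\quad \sum_w|v_w|\le1,
\]
and consider the Haar integral
\[
Z_N(\beta)=\int_{\U(N)^r}e^{\beta NV}\,d\mu .
\]
Lattice gauge theory on any finite lattice is of this form, and it was the
motivation for Weingarten's paper \cite{Wei}. The \emph{genus expansion} is
the formal identity
\begin{equation}\label{eq:genus}
N^{-2}\log Z_N(\beta)\sim\sum_{g\ge0}F_g(\beta)N^{-2g}.
\end{equation}

Much is known about the individual terms of \eqref{eq:genus}. The formal
limit was obtained by Collins \cite{Col}. For real potentials and small
$\beta$, Collins, Guionnet and Maurel-Segala \cite{CGM} proved convergence
to $F_0$, Guionnet and Novak \cite{GN} proved that \eqref{eq:genus} is an
asymptotic expansion, and Buc-d'Alch\'e \cite{BD} interpreted its terms by
maps. Novak \cite{Nov} treated complex parameters for the HCIZ and BGW
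integrals. Formal expansions for smooth potentials appear in \cite{CN}.

Much less is known about the series as a whole. De Wit and 't Hooft
\cite{dWtH} observed in 1977 that it does not converge in general. The
coefficient of $\beta^n$ is a rational function of $N$ with poles at
integers, and these poles move off to infinity as $n$ grows. The natural
substitute for convergence is Borel summability. Summability in $1/N$ is
known for quartic vector models \cite{FGPV}, and summability in the
coupling is known for the quartic matrix model \cite{GK}. The unitary
one-matrix model has been analysed in physics \cite{Mar}. We know of no
summability theorem for the genus expansion of general unitary multi-matrix
integrals. One obstacle is that uniform estimates on the Weingarten
function, such as those of Collins and Matsumoto \cite{CM}, require the
dimension to be large in terms of the degree. A summation procedure
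involves all degrees in one fixed dimension.

To state our result, we add one parameter. Replace each $U_\nu$ by the
$s\times s$ corner of a Haar matrix in $\U(t)$. For a polynomial $G$ in the
$p_w$ and for $t$ large, the expectation $E_{t,s}(G)$ is rational in $t$
and polynomial in $s$. It therefore makes sense for $t\in\C\setminus\Z$ and
$s\in\C$. Put $s=\alpha t$, so that Haar unitaries correspond to
$\alpha=1$, and define $f_n$ by the formal identity
\begin{equation}\label{eq:def}
\mathcal Z(\beta):=\sum_{n\ge0}\frac{(\beta t)^n}{n!}E_{t,\alpha t}(V^n)
=\exp\Big(t^2\sum_{n\ge1}f_n(t,\alpha)\beta^n\Big).
\end{equation}
Near $t=\infty$ we have $f_n(t,\alpha)=\sum_{g\ge 0}F_{g,n}(\alpha)t^{-2g}$.
We set
\begin{gather*}
F(t,\alpha,\beta)=\sum_{n\ge1} f_n(t,\alpha)\beta^n,\qquad
F_g(\alpha,\beta)=\sum_{n\ge1}F_{g,n}(\alpha)\beta^n,\\
\widehat F(\zeta,\alpha,\beta)=\sum_{g\ge1}F_g(\alpha,\beta)
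\frac{\zeta^{2g-1}}{(2g-1)!}.
\end{gather*}
The $F_g(1,\beta)$ are the coefficients in \eqref{eq:genus}, and
$\widehat F$ is the Borel transform of the genus expansion.

\begin{theorem}\label{thm:main}
There is $\beta_0>0$, depending only on $r$ and $\ell$, such that the
following holds for all complex $\beta,\alpha$ with $0<|\beta|<\beta_0$ and
$|\alpha|\le2$. Put $L=\ell^{-1}\log(\beta_0/|\beta|)$.
\begin{enumerate}
\item[(i)] All the series $F_g$ converge. The series $\widehat F$ converges
near $\zeta=0$ and extends holomorphically to the strip $|\re\zeta|<L$,
where $|\widehat F|\le e^{|\im\zeta|}$.
\item[(ii)] For $\pm\im t>1$ the series $F$ converges, and
\begin{equation}\label{eq:laplace}
F(t,\alpha,\beta)=F_0(\alpha,\beta)
+\int_0^{\mp i\infty}e^{-t\zeta}\,\widehat F(\zeta,\alpha,\beta)\,d\zeta .
\end{equation}
\item[(iii)] For every integer $N\ge1$, the Borel sum
$t\mapsto F(t,N/t,\beta)$ extends holomorphically from
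$\{\re t>N-\frac12,\ \im t>1\}$ to the half-plane $\re t>N-\frac12$. Its
value $\Phi_N(\beta)$ at $t=N$ satisfies
\[
Z_N(\beta)=e^{N^2\Phi_N(\beta)} .
\]
\end{enumerate}
\end{theorem}

The imaginary axis is forced on us. Already for the trace of a commutator,
uniform summability fails along every other ray (Section
\ref{sec:direction}).

Theorem \ref{thm:main} follows from a uniform bound on $f_n$ in which $n$
and $t$ are unrelated (Theorem \ref{thm:bound}). Our starting point is the
approach of \cite{CM}, where Weingarten functions are obtained by solving
the orthogonality relations. These relations involve an operator $t+J$,
where $J$ is a sum of transpositions; see also \cite{MN}. Expanding
$(t+J)^{-1}$ in powers of $1/t$ requires $|t|$ to exceed the degree. But
$J$ is self-adjoint, so for imaginary $t$ we have
\[
\|(t+J)\phi\|^2=|t|^2\|\phi\|^2+\|J\phi\|^2 .
\]
We show that this quantity controls all the other terms in the relations,
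up to degree $|t|^2$. A crude estimate handles the higher degrees. Finally,
the poles on the real axis have so small an order that the bound spreads
from the imaginary axis to the whole plane.

This paper is organized as follows. Section \ref{sec:wg} sets up Weingarten
calculus and the orthogonality relations in complex dimension. Section
\ref{sec:bounds} proves the uniform bound. Section \ref{sec:borel} deduces
Theorem \ref{thm:main}.

\section{Unitary groups in complex dimension}\label{sec:wg}

\subsection{Weingarten calculus}

Words are elements of the free monoid on $\X$, so no cancellation is
performed. We treat the $p_w$ as commuting indeterminates, subject only to
$p_{ab}=p_{ba}$, and we put $\deg p_w=|w|$ and $p_\emptyset=s$.

A \emph{configuration} on a finite set $I$ is a pair $(c,\pi)$, where
$c:I\to\X$ is a colouring and $\pi\in\Sy(I)$ is a permutation. Reading the
colours along the cycles of $\pi$ gives a monomial
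\[
p(c,\pi)=\prod_{\text{cycles }(h,\pi h,\dots)}p_{c(h)c(\pi h)\cdots}
\]
of degree $|I|$. Put $I_x=c^{-1}(x)$. If $G=p(c,\pi)$, let $z_G$ be the
number of relabellings of $I$ that fix $(c,\pi)$. For any function $\psi$
of monomials,
\begin{equation}\label{eq:orbit}
\frac1{k!}\sum_{c\in\X^k}\sum_{\pi\in\Sy_k}|\psi(p(c,\pi))|^2
=\sum_{\deg G=k}\frac{|\psi(G)|^2}{z_G}.
\end{equation}
We identify $\C[\Sy(I)]$ with $\ell^2(\Sy(I))$, and compose permutations
from right to left.

For a partition $\lambda$, let $\dim\lambda$ be the dimension of the
corresponding irreducible representation, and let
$H_\lambda=|\lambda|!/\dim\lambda$. The central element
$\Omega_I(z)=\sum_\sigma z^{\#\sigma}\sigma$, where $\#\sigma$ is the number
of cycles, acts in this representation by
$(z)_\lambda=\prod_{(i,j)\in\lambda}(z+j-i)$. For an integer $t\ge|I|$ we
have $\sum_\sigma\Wg(\sigma,t)\sigma=\Omega_I(t)^{-1}$. For smaller positive
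integers $t$, the Weingarten formula remains true if one inverts
$\Omega_I(t)$ only on the components with at most $t$ rows \cite{CS}.

\begin{lemma}\label{lem:formula}
Let $\Theta_c$ be the sum of all involutions $\omega_0$ of $I$ such that
$c(\omega_0h)=c(h)^*$ for every $h$. Then
\begin{equation}\label{eq:formula}
\sum_{\pi}E_{t,s}(p(c,\pi))\,\pi
=\Omega_I(s)\prod_{\nu=1}^r\Omega_{I_{u_\nu}}(t)^{-1}\;\Theta_c .
\end{equation}
\end{lemma}

\begin{proof}
Take integers $t\ge\max(s,|I|)$. Expand $p(c,\pi)$ as a sum over indices
$i_h\le s$, the $h$-th factor being the $(i_h,i_{\pi h})$ entry of the
matrix $c(h)$. The Weingarten formula is a sum over the permutations
$\omega$ with $c(\omega h)=c(h)^*$ for all $h$. The term indexed by $\omega$
imposes $i_h=i_{\pi\omega h}$, which leaves $s^{\#(\pi\omega)}$ choices. Its
weight is $\prod_\nu\Wg(\omega^2|_{I_{u_\nu}},t)$, which is unchanged by
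$\omega\mapsto\omega^{-1}$. Finally, $\omega$ is uniquely of the form
$\gamma\omega_0$ with $\gamma\in\prod_\nu\Sy(I_{u_\nu})$ and $\omega_0$ as in
the statement, and then $\gamma=\prod_\nu\omega^2|_{I_{u_\nu}}$.
\end{proof}

From now on, \eqref{eq:formula} is the definition of $E_{t,s}$.

\begin{lemma}\label{lem:poles}
Let $G=p(c,\pi)$ have degree $k$.
\begin{enumerate}
\item[(i)] The poles of $t\mapsto E_{t,s}(G)$ lie at integers $j$ with
$|j|<k/2$. A pole at $j\ne0$ has order at most $k/(2|j|)$.
\item[(ii)] $E_{-t,-s}(G)=(-1)^{\#\pi}E_{t,s}(G)$.
\item[(iii)] For an integer $N\ge1$, the function $E_{t,N}(G)$ has no pole
in $\re t>N-1$, and $E_{N,N}(G)=\int_{\U(N)^r}G\,d\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $|I_{u_\nu}|=|I_{u_\nu^*}|=:k_\nu$, since otherwise
$\Theta_c=0$. Then $\sum_\nu k_\nu=k/2$. The boxes of a given content
$j\neq0$ in $\lambda\vdash k_\nu$ lie in distinct rows, or distinct columns,
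of length greater than $|j|$. This proves (i).

The automorphism $\sigma\mapsto\operatorname{sgn}(\sigma)\sigma$ sends
$\Omega_I(z)$ to $(-1)^{|I|}\Omega_I(-z)$, and $\Theta_c$ to
$(-1)^{k/2}\Theta_c$. This gives (ii).

The element $\Omega_I(N)$ vanishes on the representations with more than
$N$ rows. It therefore kills the components of $\Sy(I_{u_\nu})$ with more
than $N$ rows, and these may be omitted from \eqref{eq:formula}. What
remains has no pole in $\re t>N-1$, and at $t=N$ it is the Weingarten
formula for $\U(N)$.
\end{proof}

\begin{example}\label{ex:comm}
Let $V=p_{u_1u_2u_1^*u_2^*}$ and $\alpha=1$. By Schur orthogonality, the
Schur function $s_\lambda$ of a commutator has mean $H_\lambda/(N)_\lambda$
for large $N$. Since $V^n=\sum_{\lambda\vdash n}(\dim\lambda)s_\lambda$, we
get
\[
\mathcal Z(\beta)=\sum_\lambda\frac{(\beta t)^{|\lambda|}}{(t)_\lambda}.
\]
For $n\ge2$, only the row and the column of size $n$ have a box of content
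$\pm(n-1)$ among the diagrams with at most $n$ boxes. Hence the outermost
poles of $f_n$ are simple poles at $t=\pm(n-1)$.
\end{example}

\subsection{Orthogonality relations}

For a nonempty word $y$, let $\partial_y$ be the derivation for which
$\partial_yp_w$ is the number of the $|w|$ cyclic rotations of $w$ that
equal $y$. Below, $a,b,v$ range over all words, the empty one included. The
next lemma is the form that the relations of \cite{CM} take for traces. It
is also known as the Schwinger--Dyson equation; see \cite{CGM,GN}.

\begin{lemma}\label{lem:orth}
Let $w=xw'$ with $x\in\X$. For every polynomial $G$,
\begin{multline}\label{eq:orth}
E_{t,s}\Big(tp_wG+\sum_{w=xaxb}p_{xa}p_{xb}G
+\sum_vp_{wxv}\,\partial_{xv}G\Big)\\
=E_{t,s}\Big(\sum_{w=xax^*b}p_ap_bG+\sum_vp_{w'v}\,\partial_{x^*v}G\Big).
\end{multline}
\end{lemma}

\begin{proof}
Both sides are rational in $(t,s)$, so we may take integers $t\ge s$ with
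$t$ large. Let $U$ be the Haar matrix in $\U(t)$ that corresponds to $x$.
By invariance of the Haar measure, the image of the derivation
$L_{hi}:U\mapsto e_{hi}U$, $U^*\mapsto-U^*e_{hi}$ has mean zero. Let $P$ be
a monomial in the matrix entries, and expand $\sum_{h=1}^tL_{hi}(U_{hj}P)$.
Differentiating the first factor gives $tU_{ij}P$. Differentiating a factor
$U_{i'j'}$ of $P$ replaces $U_{ij}U_{i'j'}$ by $U_{i'j}U_{ij'}$.
Differentiating a factor $U^*_{i'j'}$ replaces $U_{ij}U^*_{i'j'}$ by
$-\delta_{i'j}\delta_{ij'}$, by unitarity. Apply this to the terms of
$p_wG$, with $U_{ij}$ coming from the first letter of $w$, and sum over all
indices up to $s$.
\end{proof}

We will need the same operations in terms of permutations. Represent $p_wG$
by a configuration $(c,\pi)$ in which the first letter of $w$ has the label
$0$. The two sums on the left of \eqref{eq:orth} together are
$\sum_jp(c,(0\,j)\pi)$, over the $j\ne0$ with $c(j)=c(0)$. The two sums on
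the right run over the $j$ with $c(j)=c(0)^*$. Their $j$-th term is obtained
by forming $(0\,j)\pi$ and then deleting $0$ and $j$ from their cycles. A
cycle that becomes empty contributes $p_\emptyset$.

\section{Uniform bounds in complex dimension}\label{sec:bounds}

\subsection{Main results}

Throughout, $C$ denotes constants that depend only on $r$ and $\ell$ and
may change from line to line. We always assume $|\alpha|\le2$, and we put
$\delta(t)=\min(1,\operatorname{dist}(t,\Z))$.

\begin{theorem}\label{thm:bound}
For every $n\ge1$ and every $t\in\C\setminus\Z$ with $|t|\ge\frac12$,
\[
|f_n(t,\alpha)|\le C^n\,\delta(t)^{-\ell n/|t|}.
\]
\end{theorem}

The theorem combines two estimates. Let $\Sigma$ be the union of the circle
$|t|=\frac12$ and the two half-lines $\{t\in i\mathbb R:|t|\ge\frac12\}$.

\begin{proposition}\label{prop:easy}
For $t\in\Sigma$ and $n\ge0$, we have
$|[\beta^n]\mathcal Z|\le C^ne^{2|t|^2}$.
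\end{proposition}

\begin{proposition}\label{prop:coercive}
If $t\in i\mathbb R$ and $1\le n\le|t|^2/\ell$, then
$|f_n(t,\alpha)|\le C^n$.
\end{proposition}

\subsection{Comments}

\begin{enumerate}
\item The $n$-th cumulant of $V$ under $E_{t,\alpha t}$ is
$n!\,t^{2-n}f_n$. The estimates of \cite{CM} give the ratio of a single
Weingarten function to its leading term, for $t>\sqrt6\,k^{7/4}$ in degree
$k$. Theorem \ref{thm:bound} gives only an upper bound, but it applies to
cumulants of arbitrary words in every degree. It shows that $F$ converges
in one disc of couplings as long as $\delta(t)\ge2^{-|t|}$ and
$|t|\ge\frac12$.

\item Three steps have precedents. Comparing an entire partition function
with a truncated free energy, as in Section \ref{sec:all}, is in the spirit
of \cite{Nov}. Using the poles of Weingarten integrals to transport bounds
between values of the dimension is central to the polynomial method
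\cite{MdlS,CGH}. Making a large symmetric term harmless by giving it an
imaginary coefficient is a device familiar from the cubic oscillator
\cite{CaGM}.

\item We do not treat potentials that contain deterministic matrices, nor
the orthogonal and symplectic groups. Our constants depend on $r$, so for
lattice gauge theory they are not uniform in the volume.
\end{enumerate}

\subsection{The proof of Theorem \ref{thm:bound}}

\subsubsection{Proof of Proposition \ref{prop:easy}}

We first record two inequalities:
\begin{equation}\label{eq:hooks}
H_\lambda\le(2e^4)^{|\lambda|}\,|(t)_\lambda|\quad(t\in\Sigma),\qquad
|(s)_\Lambda|^2\le2^{|\Lambda|+|s|^2}H_\Lambda^2\quad(s\in\C).
\end{equation}
The second follows from the Cauchy identity
$\sum_\Lambda|(s)_\Lambda/H_\Lambda|^2q^{|\Lambda|}=(1-q)^{-|s|^2}$ at
$q=\frac12$. For the first, let $(a_1,\dots,a_d\,|\,b_1,\dots,b_d)$ be the
Frobenius coordinates of $\lambda$. On $\Sigma$ we have
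$|t+j|\ge\frac12\max(1,|j|)$ for all $j\in\Z$, so
$|(t)_\lambda|\ge2^{-|\lambda|}\prod_ia_i!\,b_i!$. Giambelli's formula
\cite[I.3]{Mac} and the Cauchy determinant give
\[
\frac{H_\lambda}{\prod_ia_i!\,b_i!}
=\frac{\prod_{i,j}(a_i+b_j+1)}{\prod_{i<j}(a_i-a_j)(b_i-b_j)} .
\]
The numerator is at most $(|\lambda|/d)^{d^2}$, by the inequality of
arithmetic and geometric means. The denominator is at least
$\prod_{i<d}i!^2\ge d^{d^2}e^{-3d^2}$, because $i!\ge d^ie^{-d}$. As
$d^2\le|\lambda|$, the quotient is at most $e^{4|\lambda|}$. This proves
\eqref{eq:hooks}.

Now fix a colouring $c$ of degree $k$ with $|I_{u_\nu}|=|I_{u_\nu^*}|=k_\nu$.
For $\lambda=(\lambda^1,\dots,\lambda^r)$ with $\lambda^\nu\vdash k_\nu$, let
$\Theta_\lambda$ be the $\lambda$-isotypic component of $\Theta_c$ under left
multiplication by $\prod_\nu\Sy(I_{u_\nu})$. With $\omega$ as in the proof of
Lemma \ref{lem:formula},
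\[
\Theta_\lambda=\sum_\omega\prod_\nu\frac{\dim\lambda^\nu}{k_\nu!}\,
\chi^{\lambda^\nu}(\omega^2|_{I_{u_\nu}})\;\omega .
\]
Thus $\|\Theta_\lambda\|=\prod_\nu\dim\lambda^\nu$. The restrictions of
$\omega^2$ to $I_{u_\nu}$ and $I_{u_\nu^*}$ are conjugate, so
$\Theta_\lambda$ is also $\lambda$-isotypic under
$\prod_\nu\Sy(I_{u_\nu^*})$. Every $\Lambda\vdash k$ on which
$\Theta_\lambda$ has a nonzero component therefore satisfies
$\dim\Lambda\ge\prod_\nu(\dim\lambda^\nu)^2$. By \eqref{eq:formula} and
\eqref{eq:hooks},
\[
\frac1{k!}\sum_\pi|E_{t,s}(p(c,\pi))|^2
\le2^{k+|s|^2}\sum_\lambda\frac{k!}{\prod_\nu k_\nu!^2}
\prod_\nu\frac{H_{\lambda^\nu}^2}{|(t)_{\lambda^\nu}|^2}
\le C^k2^{|s|^2}.
\]

If $G$ is a product of $n$ traces of length at most $\ell$, then
$z_G\le n!\,\ell^n$. So \eqref{eq:orbit} gives
$|E_{t,s}(G)|^2\le C^nn!\,2^{|s|^2}$, and the same bound holds for $V^n$.
The proposition follows from $|s|\le2|t|$ and
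$|t|^n/\sqrt{n!}\le e^{|t|^2/2}$. \qed

\subsubsection{Two estimates in the group algebra}

For $h\in I$, put $J_h=\sum_{j\in I\setminus\{h\}}(h\,j)$. The element
$\Gamma_I=\sum_{h\in I}J_h^2$ is central in $\C[\Sy(I)]$. The constants in
the next two lemmas depend only on $r$.

\begin{lemma}\label{lem:casimir}
For any colouring of a set $I$ of size $k$, we have
\[
\Gamma_I\le C\Big(k^2+\sum_{x\in\X}\Gamma_{I_x}\Big)
\]
as operators of left multiplication on $\ell^2(\Sy(I))$.
\end{lemma}

\begin{proof}
Let $T$ be the sum of all $3$-cycles. Then $\Gamma_I=k(k-1)+3T$. The sum of
the squares of the Jucys--Murphy elements is $\binom k2+T$, and it acts on
$\lambda$ by $Q(\lambda)=\sum_{(i,j)\in\lambda}(j-i)^2$. Hence $\Gamma$ acts
on $\lambda$ by $3Q(\lambda)-\binom{|\lambda|}2$.

Write $\|\lambda\|_3^3=\sum_i\lambda_i^3$, and let $\lambda'$ be the
transposed diagram. We claim that
\begin{equation}\label{eq:Q}
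3Q(\lambda)\le\|\lambda\|_3^3+\|\lambda'\|_3^3
\le64\,Q(\lambda)+8|\lambda|^2 .
\end{equation}
The left inequality follows from $(j-i)^2\le(i-1)^2+(j-1)^2$. For the right
one, the rows with $\lambda_i\le2\sqrt{|\lambda|}$ contribute at most
$4|\lambda|^2$ to $\|\lambda\|_3^3$. Any other row has $i<\lambda_i/4$, so
its right half contributes at least $\lambda_i^3/32$ to $Q(\lambda)$.
Columns are treated in the same way.

The operators in the statement commute. Their joint eigenvalues are indexed
by the pairs $(\Lambda,(\lambda^x)_x)$ for which the outer product of the
$\lambda^x$ occurs in the restriction of $\Lambda$. By the
Littlewood--Richardson rule, $\Lambda$ is then dominated by the row-wise
sum $\sum_x\lambda^x$, and $\Lambda'$ by $\sum_x(\lambda^x)'$. Convexity and
Minkowski's inequality give $\|\Lambda\|_3\le\sum_x\|\lambda^x\|_3$, and
likewise for the transposes. Now apply \eqref{eq:Q}.
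\end{proof}

The second lemma bounds the right side of the orthogonality relations. Let
$\psi$ be a function of monomials of degree $k\ge1$, and put
$\psi_c(\pi)=\psi(p(c,\pi))$. For a configuration $(c,\pi)$ on
$\{0,1,\dots,k+1\}$ and an index $j$ with $c(j)=c(0)^*$, delete $0$ and $j$
from the cycles of $(0\,j)\pi$. Let $\psi^j(c,\pi)$ be the value of $\psi$
on the result, or zero if a cycle has become empty. Put
$O\psi=\sum_j\psi^j$.

\begin{lemma}\label{lem:opp}
We have
\[
\frac1{(k+1)!}\sum_{c,\pi}|O\psi(c,\pi)|^2
\le\frac C{k!}\sum_{c\in\X^k}
\Big(k^2\|\psi_c\|^2+\langle\psi_c,\Gamma_{[k]}\psi_c\rangle\Big).
\]
\end{lemma}

\begin{proof}
Put $W=\sum_{c\in\X^k}\|\psi_c\|^2$. Call $j$ \emph{regular} for $\pi$ if
$\pi(0),\pi(j)\notin\{0,j\}$. If $j$ is not regular and no cycle is emptied,
then exactly one of $0$ and $j$ is fixed by $\pi$. Each resulting
permutation arises from $2k$ such $\pi$. By the Cauchy--Schwarz inequality,
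the non-regular part of $O\psi$ has squared norm at most $4rk(k+1)^2W$.
This is within the claimed bound, so we keep only the regular terms.

Let $j$ be regular, and put $I=\{1,\dots,k+1\}\setminus\{j\}$,
$p=\pi^{-1}(0)$ and $q=\pi^{-1}(j)$. The resulting permutation
$\rho\in\Sy(I)$ is given by
\[
\rho(p)=\pi(j),\qquad\rho(q)=\pi(0),\qquad\rho=\pi\ \text{ elsewhere}.
\]
The map $\pi\mapsto(\rho,p,q)$ is a bijection onto the triples with $p\ne q$
in $I$. So the diagonal terms $|\psi^j|^2$ add up to at most $2rk^2(k+1)W$,
which is again within the bound.

Consider an off-diagonal term, indexed by $j$ and $h\in I$. We have
$c(j)=c(h)=c(0)^*$, so $c$ is determined by its restriction to $I$. Fix that
restriction, and write $\psi$ for the corresponding vector in
$\ell^2(\Sy(I))$. Let $B_h=\sum_\pi\psi^j\overline{\psi^h}$, the sum being
over the $\pi$ for which both $j$ and $h$ are regular. We claim that
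\begin{equation}\label{eq:B}
|B_h|\le\|J_h\psi\|^2+\|\psi J_h\|^2+6k\|\psi\|^2 .
\end{equation}
Summing \eqref{eq:B} over $h$ gives
$2\langle\psi,\Gamma_I\psi\rangle+6k^2\|\psi\|^2$, since $\Gamma_I$ is
central. Summing over $c$ and over the $k+1$ values of $j$ then proves the
lemma.

To prove \eqref{eq:B}, write $\psi^j=\psi(\rho)$ and $\psi^h=\psi(\rho')$.
Here $\rho'\in\Sy(I)$ is obtained by deleting $0$ and $h$ from $(0\,h)\pi$
and then renaming $j$ as $h$. Given $\rho$, at most $2k$ permutations $\pi$
satisfy $\pi(j)=h$ or $\pi(h)=j$. By symmetry the same is true given
$\rho'$. These $\pi$ contribute at most $2k\|\psi\|^2$ to $|B_h|$.

The remaining $\pi$ are those with $\rho(h)\ne h$ and
$p,q\notin\{h,\rho^{-1}(h)\}$. For them,
\[
\rho'(p)=\rho(h),\quad\rho'(h)=\rho(p),\quad\rho'(q)=h,\quad
\rho'(\rho^{-1}(h))=\rho(q),
\]
and $\rho'=\rho$ elsewhere. In other words, $\rho'=(y\,h)\,\rho\,(p\,h)$ with
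$y=\rho(q)$. Write $\psi=\psi_0+\psi_1$, where $\psi_0$ is the restriction
of $\psi$ to the permutations that fix $h$. Neither $\rho$ nor $\rho'$ fixes
$h$, so the remaining contribution is the sum of
\[
\psi_1(\rho)\,\overline{\psi_1\big((y\,h)\rho(p\,h)\big)}
\]
over all $\rho$ and all $y,p\ne h$, omitting the terms with $y=\rho(p)$,
$y=\rho(h)$ or $\rho(p)=h$.

The terms with $y=\rho(p)$ vanish anyway, because then $\rho'(h)=h$. The
other two conditions are equivalent to $\rho'(p)=h$ and $\rho'(h)=y$. So
they concern at most $2k$ pairs $(y,p)$ for each $\rho$, and at most $2k$
for each $\rho'$. Restoring these terms costs at most $2k\|\psi\|^2$. The
unrestricted sum is $\langle J_h\psi_1,\psi_1J_h\rangle$. Finally,
\[
\|J_h\psi_0\|^2=\|\psi_0J_h\|^2=(k-1)\|\psi_0\|^2,
\]
because the translates of $\psi_0$ have disjoint supports. Hence the
unrestricted sum has modulus at most
$\|J_h\psi\|^2+\|\psi J_h\|^2+2k\|\psi\|^2$, and \eqref{eq:B} follows.
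\end{proof}

\subsubsection{The planar solution}

We now prepare the proof of Proposition \ref{prop:coercive}. Let
$\eps\in(0,1)$ be small, to be fixed in terms of $r$. Constants implied by
$O(\cdot)$ depend only on $r$.

Multiply all the matrices by $\eps$. That is, replace $E_{t,s}(G)$ by
$E^\eps(G)=\eps^{\deg G}E_{t,s}(G)$ on monomials. This multiplies the right
side of \eqref{eq:orth} by $\eps^2$. With $\kappa=\ell\eps^{-\ell-2}$ and
$\widetilde V=\kappa^{-1}\sum_wv_w\eps^{-|w|}p_w$, we have
$E_{t,s}(V^n)=\kappa^nE^\eps(\widetilde V^n)$. It therefore suffices to
bound the coefficients $f_n$ attached to $E^\eps$ and $\widetilde V$. We drop
the tilde. The numbers $V_y=\partial_yV$ now satisfy
$\sum_y|V_y|\le\eps^2$.

Put $\langle G\rangle=E^\eps(Ge^{\beta tV})/E^\eps(e^{\beta tV})
\in\C[[\beta]]$. For $w=xw'$, Lemma \ref{lem:orth} becomes
\begin{multline}\label{eq:tilted}
\Big\langle tp_wG+\sum_{w=xaxb}p_{xa}p_{xb}G
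+\sum_vp_{wxv}(\partial_{xv}+\beta tV_{xv})G\Big\rangle\\
=\eps^2\Big\langle\sum_{w=xax^*b}p_ap_bG
+\sum_vp_{w'v}(\partial_{x^*v}+\beta tV_{x^*v})G\Big\rangle .
\end{multline}
Define $m(w)\in\C[[\beta]]$ by $m(\emptyset)=\alpha$ and
\begin{multline}\label{eq:planar}
m(w)=-\sum_{w=xaxb}m(xa)m(xb)-\beta\sum_vV_{xv}\,m(wxv)\\
+\eps^2\sum_{w=xax^*b}m(a)m(b)+\eps^2\beta\sum_vV_{x^*v}\,m(w'v).
\end{multline}
This is a recursion, first on the power of $\beta$ and then on $|w|$. For a
formal series, let $\|\cdot\|_1$ be the sum of the moduli of its
coefficients.

\begin{lemma}\label{lem:planar}
The series $m(w)$ is invariant under cyclic rotations of $w$. For small
$\eps$,
\[
M:=\sum_{w\ne\emptyset}2^{|w|}\|m(w)\|_1\le100\,r\eps^2 .
\]
\end{lemma}

\begin{proof}
For a family of weighted norm $M$, the right side of \eqref{eq:planar} has
weighted norm at most
\[
M^2+\eps^2M+8r\eps^2(M+2)^2+2\eps^4(M+2).
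\]
If $M\le100r\eps^2\le\frac1{10}$, this is at most $100r\eps^2$. The iterates
starting from zero converge coefficientwise to $m$, which proves the bound.

For the invariance, we show that
$m_t(w_1,\dots,w_q):=t^{-q}\langle p_{w_1}\cdots p_{w_q}\rangle$ converges
coefficientwise to $\prod_im(w_i)$ as $t\to\infty$. We argue by induction,
first on the power of $\beta$ and then on the total length. Apply
\eqref{eq:tilted} with $w=w_1$ and $G=p_{w_2}\cdots p_{w_q}$, and divide by
$t^{q+1}$. The terms containing a derivative acquire a factor $t^{-2}$. The
finitely many coefficients at the current stage solve a linear system whose
right side converges, by induction. Its matrix is $1+\mathcal N+o(1)$, where
$\mathcal N$ increases $q$ and is therefore nilpotent. So these coefficients
converge to the unique solution of the limiting system. By
\eqref{eq:planar}, the products $\prod_im(w_i)$ are that solution.
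\end{proof}

\subsubsection{Proof of Proposition \ref{prop:coercive}}

Let $t$ be imaginary. Introduce the centred variables $\xi_w=p_w-t\,m(w)$,
so that $\xi_\emptyset=0$. They depend only on the cyclic word, by Lemma
\ref{lem:planar}. From now on $G$ is a monomial in the $\xi_w$. Substitute
$p=tm+\xi$ in \eqref{eq:tilted}. The terms of order $t^2$ cancel by
\eqref{eq:planar}, and we are left with
\begin{equation}\label{eq:centred}
t\langle\xi_wG\rangle+\langle S_wG\rangle
=\eps^2\langle O_wG\rangle+t\langle K_wG\rangle+t\langle D_wG\rangle,
\end{equation}
where
\begin{align*}
S_w&=\sum_{w=xaxb}\xi_{xa}\xi_{xb}+\sum_v\xi_{wxv}\,\partial_{xv},\\
O_w&=\sum_{w=xax^*b}\xi_a\xi_b+\sum_v\xi_{w'v}\,\partial_{x^*v},\\
K_w&=-\sum_{w=xaxb}\big(m(xa)\xi_{xb}+m(xb)\xi_{xa}\big)
-\beta\sum_vV_{xv}\,\xi_{wxv}\\
&\qquad+\eps^2\sum_{w=xax^*b}\big(m(a)\xi_b+m(b)\xi_a\big)
+\eps^2\beta\sum_vV_{x^*v}\,\xi_{w'v},\\
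D_w&=-\sum_vm(wxv)\,\partial_{xv}+\eps^2\sum_vm(w'v)\,\partial_{x^*v}.
\end{align*}

For a family of series $\Psi(w,G)$, indexed by a nonempty word and a
monomial, define
\[
\|\Psi\|^2=\sum_{|w|+\deg G+\ell n\le|t|^2}
\frac{|[\beta^n]\Psi(w,G)|^2}{z_G}.
\]
This is a finite sum. A pair $(w,G)$ of total degree $k$ is represented by
exactly $(k-1)!/z_G$ configurations on $\{0,\dots,k-1\}$ in which $w$ starts
at $0$. So the degree $k$ part of the sum is $1/(k-1)!$ times the plain sum
over these configurations.

Let $\phi_{n,c}\in\ell^2(\Sy_k)$ be the function
$\pi\mapsto[\beta^n]\langle\xi(c,\pi)\rangle$. Write $\sum^*$ for
$\sum_{k+\ell n\le|t|^2}\frac1{k!}\sum_{c\in\X^k}$. Put
$A=\|\langle\xi_wG\rangle\|$ and $B=\|\langle S_wG\rangle\|$. By the
description following Lemma \ref{lem:orth}, $S_w$ acts on $\phi_{n,c}$ as
left multiplication by the sum of the transpositions $(0\,j)$ with
$c(j)=c(0)$. Averaging over the label of the marked position gives
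\[
A^2={\sum}^*k\,\|\phi_{n,c}\|^2,\qquad
B^2={\sum}^*\sum_{x\in\X}\langle\phi_{n,c},\Gamma_{I_x}\phi_{n,c}\rangle .
\]
A sum of transpositions is self-adjoint and $t$ is imaginary. Therefore the
left side of \eqref{eq:centred} has norm exactly
\[
R=(|t|^2A^2+B^2)^{1/2}.
\]
We estimate the three terms on the right.

\emph{The term $O$.} Since $\xi_\emptyset=0$, this is the operation of Lemma
\ref{lem:opp}; it vanishes in total degree at most two. By Lemmas
\ref{lem:opp} and \ref{lem:casimir}, and because $k\le|t|^2$,
\[
\|\langle O_wG\rangle\|^2
=O\Big({\sum}^*k^2\|\phi_{n,c}\|^2+B^2\Big)=O(R^2).
\]

\emph{The term $K$.} Let $\iota$ be an injective, partially defined map on
nonempty words, and let $\theta\in\C[[\beta]]$. Suppose that
$|\iota w|\le|w|$, or else that $\theta$ is divisible by $\beta$ and
$|\iota w|\le|w|+\ell$. Then the map
$\Psi(w,G)\mapsto\theta\,\Psi(\iota w,G)$ has norm at most $\|\theta\|_1$, by
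Young's inequality. Group the terms of $K_w$ according to the letter $x$ and
the word at which $m$ or $V$ is evaluated. Each group is a map of this type.
Hence
\[
\|\langle K_wG\rangle\|\le\big(2M+\eps^2+4r\eps^2(M+2)+\eps^4\big)A
=O(\eps^2)A .
\]

\emph{The term $D$.} Let $G=\xi_yH$. Then $\partial_yG=eH$ and $z_G=ez_H$ for
the same integer $e$, and $e\le\deg G\le|y|(\deg H+1)$. The part of degree
zero of $\phi$ is $\langle1\rangle=1$, so
$\sum^*(k+1)\|\phi_{n,c}\|^2\le2A^2+1$. By \eqref{eq:orbit}, a single term
$\theta\langle\partial_yG\rangle$, with $w$ fixed, thus has norm at most
$\|\theta\|_1|y|^{1/2}(2A^2+1)^{1/2}$. A word $v$ occurs as the argument of
$m$ at most $|v|$ times in the first sum of $D$, and at most $2r(|v|+1)$
times in the second. In both cases $|y|\le|v|+1$. The triangle inequality
and Lemma \ref{lem:planar} give
\[
\|\langle D_wG\rangle\|=O(\eps^2)(A+1).
\]

We can now fix $\eps$ so that \eqref{eq:centred} implies
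$R\le\frac14R+\frac14|t|(A+1)$. Since $R\ge|t|A$, we conclude that
$A\le\frac12$.

Let $1\le n\le|t|^2/\ell$, so that $|t|\ge1$. For $1\le|y|\le\ell$ we obtain
\[
|[\beta^{n-1}]\langle p_y\rangle|\le|t|M+A\le|t| .
\]
Finally, $nt^2f_n=t\,[\beta^{n-1}]\langle V\rangle$ and
$V=\sum_yV_yp_y/|y|$. Hence $|f_n|\le1$ after rescaling, and
$|f_n|\le\kappa^n$ for the original potential. \qed

\subsubsection{All orders on $\Sigma$}\label{sec:all}

Let $t\in\Sigma$. Let $C$ be a constant valid in both propositions, and put
\[
\varrho=\frac1{2C},\qquad P(\beta)=t^2\sum_{1\le n\le|t|^2/\ell}f_n\beta^n .
\]
This sum is empty when $|t|=\frac12$. On the disc $|\beta|\le\varrho$ we have
$|P|\le|t|^2$ and $|\mathcal Z|\le2e^{2|t|^2}$. Hence
\[
|\mathcal Ze^{-P}-1|\le3e^{3|t|^2}\le e^{8|t|^2}.
\]
The function $\mathcal Ze^{-P}-1$ vanishes at $\beta=0$ to an order greater
than $|t|^2/\ell$. By the Schwarz lemma, it is at most
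$e^{-3|t|^2}<\frac12$ in modulus for $|\beta|\le e^{-11\ell}\varrho$. On this
smaller disc, $\log\mathcal Z$ is holomorphic and
$|\log\mathcal Z|\le|t|^2+1\le5|t|^2$. Cauchy's inequality now gives, with a
new constant,
\begin{equation}\label{eq:sigma}
|f_n(t,\alpha)|\le C^n\qquad(t\in\Sigma,\ n\ge1).
\end{equation}

\subsubsection{From $\Sigma$ to the whole plane}

The function $t^2f_n$ is a linear combination of products
$t^n\prod_iE_{t,\alpha t}(V^{n_i})$ with $\sum_in_i=n$. By Lemma
\ref{lem:poles}, $f_n$ is an even rational function of $t$. Its poles are at
integers $j$ with $|j|<\ell n/2$, and the order $o_j$ of the pole at $j\ge1$
is at most $\ell n/(2j)$. By \eqref{eq:sigma} it has no pole at infinity.
The function
\[
f_n(t,\alpha)\prod_{j\ge1}\Big(\frac{t-j}{t+j}\Big)^{o_j}
\]
is thus holomorphic and bounded in $\{\re t>0,\ |t|>\frac12\}$. On the
boundary its modulus is at most $C^n$. By the maximum principle,
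\[
|f_n(t,\alpha)|\le C^ne^{\ell nS/2},\qquad
S=\sum_{j\ge1}\frac1j\log\Big|\frac{t+j}{t-j}\Big|,
\]
for $\re t\ge0$ and $|t|\ge\frac12$.

We split $S$ into three parts. For $j\le|t|/2$ the logarithm is at most
$3j/|t|$, and for $j\ge2|t|$ it is at most $3|t|/j$. These two ranges
contribute a bounded amount. In the middle range we have $1/j\le2/|t|$ and
$|t+j|\le3|t|$. If $j_0$ is an integer nearest to $\re t$, then
$|t-j_0|\ge\delta(t)$ and $|t-j|\ge|j-j_0|/2$. The middle range therefore
contributes at most
\[
\frac2{|t|}\Big(\log\frac{3|t|}{\delta(t)}
+2\sum_{1\le i\le2|t|}\log\frac{6|t|}i\Big)
\le C+\frac2{|t|}\log\frac1{\delta(t)} .
\]
This proves Theorem \ref{thm:bound} for $\re t\ge0$. The other half-plane
follows because $f_n$ is even. \qed

\section{Borel summation}\label{sec:borel}

\subsection{The proof of Theorem \ref{thm:main}}

Theorem \ref{thm:bound} gives
\begin{equation}\label{eq:half}
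|f_n(t,\alpha)|\le C^n\qquad\text{whenever }\delta(t)\ge\tfrac12 .
\end{equation}
In particular $|F_{0,n}|=|f_n(\infty,\alpha)|\le C^n$.

\subsubsection{The Borel transform}

Let $\gamma_n$ be the positively oriented boundary of the rectangle
$|\re z|\le\ell n-\frac12$, $|\im z|\le1$. It encloses all the poles of
$f_n$, and \eqref{eq:half} holds on it. Put
\[
\widehat f_n(\zeta)=\frac1{2\pi i}\oint_{\gamma_n}f_n(z,\alpha)e^{z\zeta}\,dz
=\sum_{g\ge1}F_{g,n}(\alpha)\frac{\zeta^{2g-1}}{(2g-1)!},
\]
where the second equality uses that $f_n$ is even. There is a constant
$C_1$, which we take larger than the one in \eqref{eq:half}, such that
\begin{equation}\label{eq:hat}
|F_{g,n}|\le C_1^n(\ell n+1)^{2g-1}\quad(g\ge1),\qquad
|\widehat f_n(\zeta)|\le C_1^ne^{\ell n|\re\zeta|+|\im\zeta|}.
\end{equation}

Set $\beta_0=1/(2C_1)$, so that $C_1|\beta|e^{\ell L}=\frac12$. The first
bound shows that every $F_g$ converges. It also shows that the double series
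in $g$ and $n$ converges absolutely for small $\zeta$, so that
$\widehat F=\sum_n\beta^n\widehat f_n$ there. By the second bound, this last
series converges locally uniformly for $|\re\zeta|\le L$, and its sum is at
most $e^{|\im\zeta|}$ in modulus. This proves (i).

\subsubsection{The Laplace transform}

Let $\pm\im t>1$. For $z\in\gamma_n$ we have
$\int_0^{\mp i\infty}e^{-(t-z)\zeta}d\zeta=1/(t-z)$. Since $t$ lies outside
$\gamma_n$,
\begin{equation}\label{eq:inverse}
\int_0^{\mp i\infty}e^{-t\zeta}\widehat f_n(\zeta)\,d\zeta
=\frac1{2\pi i}\oint_{\gamma_n}\frac{f_n(z,\alpha)}{t-z}\,dz
=f_n(t,\alpha)-F_{0,n}(\alpha).
\end{equation}
Multiply by $\beta^n$ and sum over $n$, which \eqref{eq:half} and
\eqref{eq:hat} allow. This proves (ii).

\subsubsection{Return to integer dimension}

Taking $\alpha=N/t$ means keeping $s=N$ fixed. By Lemma
\ref{lem:poles}(iii), the rational function $h_n(t)=f_n(t,N/t)$ has no pole
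in $\re t>N-1$, and
\[
Z_N(\beta)=\exp\Big(N^2\sum_nh_n(N)\beta^n\Big)
\]
as formal series. For $\re t\ge N-\frac12$ we have $|N/t|\le2$. So
\eqref{eq:half} gives $|h_n|\le C_1^n$ on the line $\re t=N-\frac12$. In
particular $h_n$ has no pole at infinity, and the same bound holds on the
whole half-plane by the maximum principle. The series $\sum_nh_n(t)\beta^n$
is therefore holomorphic in $\re t>N-\frac12$. It is the required extension,
and the formal identity above is an identity of holomorphic functions of
$\beta$. This proves (iii). \qed

\medskip
On the real axis, the part of the Laplace integral that lies inside the
strip already gives the integral up to an exponentially small error.

\begin{corollary}
For $0<|\beta|<\beta_0$ and every $N\ge1$, we have $Z_N(\beta)\ne0$ and
\[
\Big|\frac{\log Z_N(\beta)}{N^2}-F_0(1,\beta)
-\int_0^Le^{-N\zeta}\widehat F(\zeta,1,\beta)\,d\zeta\Big|
\le(2+L)e^{-NL}.
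\]
\end{corollary}

\begin{proof}
We compare the terms of order $\beta^n$. If $\ell n<N$, then
$h_n(N)=f_n(N,1)$, and \eqref{eq:inverse} holds at $t=N$ with the integral
taken along the positive real axis. By \eqref{eq:hat}, the part $\zeta>L$
contributes at most $2^{-n}e^{-NL}$. If $\ell n\ge N$, then
$|h_n(N)\beta^n|$ and $|F_{0,n}\beta^n|$ are each at most $2^{-n}e^{-NL}$,
and the integral over $[0,L]$ contributes at most $L\,2^{-n}e^{-NL}$. Now
sum over $n$.
\end{proof}

\subsection{Discussion of the direction of summation}\label{sec:direction}

Consider the commutator potential of Example \ref{ex:comm}. By the residue
theorem, $\widehat f_n(\zeta)=\sum_{|j|\le n-1}P_j(\zeta)e^{j\zeta}$ for some
polynomials $P_j$. For $n\ge2$, the polynomials $P_{\pm(n-1)}$ are nonzero
constants. Along the ray $\arg\zeta=\vartheta$, the function $\widehat f_n$
therefore has exponential type $(n-1)|\cos\vartheta|$.

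Suppose that $\widehat F$ continued analytically along this ray, jointly in
$\zeta$ and in $\beta$ in some disc around $0$, with a bound
$Ce^{C|\zeta|}$. By Cauchy's inequality in $\beta$, every $\widehat f_n$
would then have type at most $C$. This forces $\cos\vartheta=0$. So the two
imaginary half-lines are the only directions in which a theorem such as
Theorem \ref{thm:main} can hold for all potentials.

\end{document}
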